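\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hook}{\lrcorner\:}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Critical points of renormalised volume]{Critical points of renormalised volume for pinched Einstein--K\"ahler metrics}
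\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simply connected strictly pseudoconvex domain in $\C^2$ is biholomorphic to the ball if the solution of Fefferman's equation is smooth up to the boundary and the complete Einstein--K\"ahler metric is sufficiently pinched. The pinching constant is absolute. This establishes the strong Ramadanov conjecture for such domains, and gives a gap theorem for the critical values of renormalised volume on convex domains.
\end{abstract}

\maketitle

\section{Introduction}

In conformal geometry, Anderson's Chern--Gauss--Bonnet formula~\cite{an} ties the renormalised volume of a Poincar\'e--Einstein four-manifold to its Weyl energy. Gap theorems for this energy were proved by Chang--Qing--Yang~\cite{cqy} for closed Bach-flat manifolds and by Li--Qing--Shi~\cite{lqs} in the Poincar\'e--Einstein setting. Our subject is the corresponding rigidity question in CR geometry, where it is part of an open problem about the boundary regularity of Einstein--K\"ahler metrics.

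Let $X\subset\C^2$ be a bounded strictly pseudoconvex domain with smooth boundary $M$. Cheng--Yau~\cite{cy} solved Fefferman's equation~\cite{fef}
\begin{equation}
\label{eq:ma}
\det\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix}=1,\qquad u>0\text{ in }X,\qquad u|_M=0,
\end{equation}
and showed that $g_{j\bar k}=-(\log u)_{j\bar k}$ is a complete Einstein--K\"ahler metric. For the unit ball $\B$ we have $u=1-|z|^2$, and the holomorphic sectional curvature is $-4$. In general the deviation from this model is measured by the Bochner tensor
$$
W_{i\bar jk\bar l}=R_{i\bar jk\bar l}+g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}.
$$
Seshadri~\cite{se} defined a renormalised volume for $g$ and corrected it by a boundary integral to obtain a global CR invariant $\VV(M)$ satisfying
\begin{equation}
\label{eq:cgb}
\chi(X)-\VV(M)=\int_X\Big(c_2-\frac13c_1^{\,2}\Big)=\mathrm{const.}\int_X|W|^2,
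\end{equation}
with a positive constant. Thus $-\VV$ is the Burns--Epstein invariant~\cite{be88,be}.

By work of Lee--Melrose~\cite{lm} and Graham~\cite{gr1}, $u$ is smooth on $\Xb$ if and only if one local invariant of $M$ vanishes, in which case $M$ is called \textit{obstruction flat}. The same condition says that the log term coefficient of the Bergman kernel vanishes on $M$ (\cite{gr2}). It also says that $X$ is a critical point of $\VV$ among domains (\cite{hmm}; see also~\cite{ce1}). The \textit{strong Ramadanov conjecture} asserts that an obstruction flat $M$ is locally spherical, so that a topologically trivial such $X$ is biholomorphic to $\B$.

The conjecture was proved for complete Reinhardt domains by Boichu--C\oe ur\'e~\cite{bc} and Nakazawa~\cite{na}, for boundaries with a transverse symmetry by Ebenfelt~\cite{eb}, and for boundaries with any infinitesimal symmetry by Curry--Ebenfelt~\cite{ce1}. The result closest to ours is that of~\cite{ce2}. It treats domains carrying a holomorphic vector field that is approximately tangent to $M$, and these fill a $C^1$ neighbourhood of $\B$. Small abstract deformations of the sphere are treated in~\cite{ce3}, and real ellipsoids by Gregorovi\v{c}--Kossovskiy--Li--Shi~\cite{gkls}. Each of these results uses a symmetry, an approximate symmetry or a prescribed shape for $M$. Our main result uses only the curvature of $g$.

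\begin{thm}
\label{thm:main}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $X\subset\C^2$ be a simply connected bounded strictly pseudoconvex domain with smooth boundary $M$. Suppose that the holomorphic sectional curvatures of $g$ lie in $[-4-\epsilon_0,-4+\epsilon_0]$. If $M$ is obstruction flat, then $X$ is biholomorphic to $\B$.
\end{thm}

The hypothesis is biholomorphically invariant. No bound is assumed on $\VV(M)$ or on any norm of a defining function.

The proof takes place in the interior. The tensor $W$ is the anti-self-dual curvature $F$ of an $SU(2,1)$ connection on $X$. We show that when $u$ is smooth there is a closed self-dual form with the same boundary values as $F$. The difference $\eta$ is harmonic, and near $M$ it is exact up to a rapidly decaying error. On the ball such a form must vanish, for topological reasons. The main difficulty is that we do not know at what distance from $M$ the decay sets in. We overcome it by an induction on scales, which carries the decay inwards from infinity with absolute constants.

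Recall that the \textit{squeezing function} of $X$ at $p$ is the supremum of those $a$ for which some injective holomorphic map $f:X\to\B$ has $f(p)=0$ and $f(X)\supset a\B$.

\begin{cor}
\label{cor:main}
There are absolute constants $\epsilon_1,\epsilon_2>0$, and for each $a\in(0,1)$ a constant $\epsilon(a)>0$, such that the following holds. A simply connected bounded strictly pseudoconvex domain $X\subset\C^2$ with smooth obstruction flat boundary $M$ is biholomorphic to $\B$ if any one of these conditions is satisfied:
\begin{enumerate}
\item[(a)] its squeezing function is everywhere at least $1-\epsilon_1$;
\item[(b)] its squeezing function is everywhere at least $a$, and $\VV(M)>\chi(X)-\epsilon(a)$;
\item[(c)] it is convex, and $\VV(M)>1-\epsilon_2$.
\end{enumerate}
\end{cor}

By (\ref{eq:cgb}), the maximum of $\VV$ on convex domains is $\VV(\partial\B)=1$. Part (c) says that this maximum is an isolated critical value.

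We do not prove the conjecture without a pinching hypothesis, and our constants are not explicit. Nor do we know whether pinching implies the existence of a vector field as in~\cite{ce2}.

Several ingredients come from elsewhere. Curry--Ebenfelt~\cite{ce1} interpreted the obstruction as a Yang--Mills current on $M$, and Proposition~\ref{prop:eta} is an interior counterpart of their observation. Its proof uses a computation in the manner of Graham--Lee~\cite{gl}. Lemma~\ref{lem:gap} is the positivity argument of Matsushima--Murakami~\cite{mm}, with the constant made explicit. Lemma~\ref{lem:green} follows the treatment of Green's kernels in Biquard~\cite{bi}, and our use of Coulomb gauges is modelled on Uhlenbeck~\cite{uh}.

\textit{Layout of the paper.} In \S~\ref{sec:conn} we introduce the connection and construct $\eta$. In \S~\ref{sec:pinch} we establish the linear estimates on a pinched domain, and in \S~\ref{sec:ball} two lemmas on the ball. Theorem~\ref{thm:main} is proved in \S~\ref{sec:ind} and Corollary~\ref{cor:main} in \S~\ref{sec:vol}.

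\textit{Notations.} Tensor indices run over $1,2$ and repeated ones are summed. A real tangent vector $v$ has length given by $|v|^2=g_{j\bar k}v^j\overline{v^k}$. We call $X$ \textit{$\epsilon$-pinched} if $|W|\le\epsilon$. By polarisation this is equivalent, up to an absolute factor, to pinching of the holomorphic sectional curvature. Implied constants may depend on $X$ in \S~\ref{sec:conn}; from \S~\ref{sec:pinch} on they are absolute unless we say otherwise.

\section{The ambient connection}
\label{sec:conn}

\subsection{The connection}
Let $E$ be the trivial holomorphic bundle with frame $e_0,e_1,e_2$ and Hermitian form
$$
h(e_0,e_0)=-u,\qquad h(e_j,e_0)=-u_j,\qquad h(e_j,e_k)=-u_{j\bar k}.
$$
This is Fefferman's ambient metric along a section (cf.~\cite{be}). By (\ref{eq:ma}), $\det h=-1$. For $v=v^0e_0+v^je_j$ we have
\begin{equation}
\label{eq:h}
h(v,v)=-u^{-1}|uv^0+u_jv^j|^2+u\,g_{j\bar k}v^j\overline{v^k}.
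\end{equation}
Changing the first sign gives a positive definite metric, which we use for all norms. We write $A^*$ for the adjoint of $A$ with respect to $h$, and $A^\dagger$ for its adjoint with respect to the positive metric.

Let $\fg=\su(E,h)$, with inner product $\frac12\Re\tr(AB^\dagger)$. Conjugation by the reflection in $e_0$ is an involution $\iota$ of $\fg$, with even and odd parts $\fk$ and $\fp$. The Chern connection $\nabla$ of $h$ satisfies $\nabla e_0=dz^j\otimes e_j$. Split it into even and odd parts, $\nabla=D+\Theta$. By (\ref{eq:h}), $\Theta$ identifies $TX$ isometrically with $\fp$, and under this identification $D$ is the Levi-Civita connection on $\fg=\mathfrak{u}(TX)\oplus TX$. The endomorphism $\Theta(v)$ has eigenvalues $0,\pm|v|$, and
\begin{equation}
\label{eq:theta}
\ad\Theta(v)\text{ is symmetric on }\fg,\text{ with norm }2|v|.
\end{equation}

The curvature $F$ of $\nabla$ has type $(1,1)$ and annihilates $e_0$, so it takes values in $\fk$. The Gauss equation for the quotient $E/\C e_0$, whose metric is $ug$, gives
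\begin{equation}
\label{eq:S}
S_{i\bar jk\bar l}:=h\big(F(\partial_k,\partial_{\bar l})e_i,e_j\big)=uW_{i\bar jk\bar l}.
\end{equation}
Hence $|F|$ is a constant multiple of $|W|$. The Einstein equation says that $W$ is trace-free, that is,
\begin{equation}
\label{eq:asd}
F\wedge\partial\dbar\log u=0.
\end{equation}
So $F$ is anti-self-dual.

On $\fg$-valued forms, $d$ will denote the covariant exterior derivative of $\nabla$. Then $d^2\alpha=F\cdot\alpha$, where the dot combines the wedge product and the bracket. By (\ref{eq:theta}), the formal adjoint of $d$ is $\delta=-*\iota\,d\,\iota\,*$. We call $\alpha$ \textit{harmonic} if $d\alpha=0$ and $\delta\alpha=0$.

\subsection{The self-dual partner}
Given holomorphic functions $s_1,s_2$, put
\begin{equation}
\label{eq:sigma}
\begin{gathered}
Ae_0=0,\qquad Ae_j=s_je_0,\\
\Sigma=A\,dz^1\wedge dz^2-A^*\,d\bar z^1\wedge d\bar z^2.
\end{gathered}
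\end{equation}
Then $\Sigma$ is a closed, self-dual, $\fp$-valued two-form. Intrinsically it is determined by the holomorphic section $s=s_j\,dz^j\otimes(dz^1\wedge dz^2)$ of $\Lambda^{1,0}\otimes\Lambda^{2,0}$, and $|\Sigma|$ is a constant multiple of $|s|$.

\begin{prop}
\label{prop:eta}
Suppose that $u\in C^\infty(\Xb)$. There are holomorphic functions $s_1,s_2\in C^\infty(\Xb)$ such that
$$
\eta:=F-\Sigma
$$
is harmonic, pulls back to zero on $M$, and satisfies $|\eta|=O(u^2)$. Moreover $|\eta|^2=|F|^2+|\Sigma|^2$.
\end{prop}

\begin{proof}
Since $\det h=-1$, the connection is smooth on $\Xb$. Near $M$ let $L=u_2\partial_1-u_1\partial_2$, and choose a $(1,0)$ vector field $N$ with $Nu=1$. The dual coframe $\{\lambda,\partial u\}$ satisfies $\lambda\wedge\partial u=dz^1\wedge dz^2$. We also regard $L$ and $N$ as sections of $E$, by $\partial_j\mapsto e_j$. On $M$, equation (\ref{eq:ma}) reads $h(L,L)=1$. It follows that $|\lambda|\asymp u^{1/2}$ and $|\partial u|\asymp u$.

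Multiplying (\ref{eq:asd}) by $u^2$ shows that $F(L,\overline L)=0$ on $M$. So, with $A=-F(L,\overline N)$ and a smooth matrix $\beta$ of $(0,1)$-forms,
$$
F\wedge\partial\log u=dz^1\wedge dz^2\wedge\big(A\,\dbar\log u+\beta\big).
$$
The entries of $F$ in the frame $e_0,e_1,e_2$ are $\dbar$-closed. By (\ref{eq:asd}), so are the entries of the left-hand side. Therefore $\dbar A\wedge\dbar u=-u\,\dbar\beta$, and $A|_M$ is a matrix of CR functions.

On $M$ we have $Ae_0=0$ and $h(Ae_i,e_0)=0$. By the symmetries of (\ref{eq:S}), also
$$
h(Ae_i,L)=-S_{i\overline LL\overline N}=-S_{i\overline NL\overline L}=0.
$$
But $e_0$ and $L$ span $e_0^\perp$ on $M$. Hence $Ae_i=s_ie_0$ for CR functions $s_i$. As $M$ is connected, these extend holomorphically to $X$, smoothly up to $M$. Since $\dbar u=-\partial u$ on $TM$, the pullback of $F$ to $M$ is
$$
-F(L,\overline N)\,\lambda\wedge\partial u+F(N,\overline L)\,\overline\lambda\wedge\dbar u .
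$$
This is the pullback of $\Sigma$, because $F(N,\overline L)=F(L,\overline N)^*$.

The form $\eta$ is closed. It satisfies $\iota*\eta=-\eta$, so it is also coclosed. The last assertion holds because $\fk\perp\fp$.

It remains to estimate $\eta$. We have $|s|=O(u^{1/2}u^{3/2})$. A component of $S$ with $m$ entries equal to $N$ or $\overline N$ contributes $O(u^{1+m/2})$ times its size to $|W|$. If $m\le1$, the component has an entry $L$ and an entry $\overline L$, and so is itself $O(u)$. Thus $|W|=O(u^2)$.
\end{proof}

\subsection{A primitive near the boundary}

\begin{lem}
\label{lem:collar}
Let $\eta$ be as in Proposition~\ref{prop:eta}, and let $r$ be the distance from a point of $X$. Near $M$ we can write $\eta=d\xi+\rho$, where $|\xi|=O(e^{-4r})$ and $|\rho|=O(e^{-8r})$.
\end{lem}

\begin{proof}
Let $V$ be the multiple of the Euclidean gradient of $u$ with $Vu=1$. Its length is $(1+O(u))/2u$, so $u=O(e^{-2r})$. Call a form tangential if $V$ annihilates it.

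Extend $e_0,L,N$ from $M$ by parallel transport along $V$, and extend $\lambda,\overline\lambda,\Im\partial u$ from $M$ by the flow of $V$. The results differ from the original frames by $O(u)$, modulo $du$ in the case of the forms. By (\ref{eq:h}) they are uniformly equivalent to orthogonal frames, with norms $u^{1/2},1,u^{-1/2}$ and $u^{1/2},u^{1/2},u$ respectively. So tangential endomorphism-valued forms have a frame that is invariant along $V$ and uniformly equivalent to an orthogonal frame whose norms are powers of $u$.

Let $\alpha$ be tangential and smooth up to $M$, with $|\alpha|=O(u^p)$. Its coefficient with respect to a frame element of norm $u^m$ is both bounded and $O(u^{p-m})$. Integrating the coefficients along $V$ therefore gives $|\int_0^u\alpha\,du|=O(u^{p+1})$.

Now put $\xi=\int_0^u(V\hook\eta)\,du$ and $\rho=\eta-d\xi$. Then $|\xi|=O(u^2)$. The form $\rho$ is tangential and vanishes on $M$. Its derivative along $V$ is $V\hook d\rho=-V\hook(F\cdot\xi)$, which has norm $O(u^3)$. Hence $|\rho|=O(u^4)$.
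\end{proof}

\section{Pinched metrics}
\label{sec:pinch}

In this section $X$ is simply connected and $\epsilon$-pinched, with $\epsilon$ small. The sectional curvatures then lie in $[-(2.01)^2,-\frac12]$, and $X$ is a Cartan--Hadamard manifold. Interior elliptic estimates hold on unit balls with absolute constants. Applied to the harmonic form $F$, they give $|D^kW|\le C_k\epsilon$. We fix $o\in X$ and write $r$ for the distance from $o$. Balls of radius $R$ have volume $O(e^{6.03R})$, so
\begin{equation}
\label{eq:L2}
e^{-3.2r}\in L^2(X).
\end{equation}

\subsection{Limits}

\begin{lem}
\label{lem:limit}
Let $X_j$ be simply connected and $\epsilon_j$-pinched, with $\epsilon_j\to0$. Let $t_j=r_j-T_j$ for constants $T_j$, and let $p_j\in X_j$ be points with $t_j(p_j)$ bounded. Then the following hold for a subsequence, in normal coordinates at $p_j$ and radially $D$-parallel unitary frames.
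\begin{enumerate}
\item[(a)] The metrics, complex structures and connections converge to those of $\B$, smoothly on compact sets.
\item[(b)] The $t_j$ converge locally uniformly to a function $t$ which, up to an additive constant, is the distance from a point or a Busemann function. Away from that point, the outward rays of $t_j$ converge to those of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the Jacobi equation and the bounds on $D^kW$. Part (b) is clear if $r_j(p_j)$ stays bounded. Otherwise let $q_j$ be the point at distance $\ell$ from $p_j$ on the segment towards $o_j$. By the upper curvature bound, $r_j-r_j(p_j)$ differs from $\operatorname{dist}(q_j,\cdot)-\ell$ by $O(e^{-\ell/2})$ on a ball of fixed radius about $p_j$. Let $j\to\infty$ and then $\ell\to\infty$. Finally, a limit of outward rays is a geodesic along which $t$ increases at unit rate, and so is an outward ray of $t$.
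\end{proof}

\subsection{Radial integration}
Let $T\ge1$ and $t=r-T$. For a form $\alpha$ on $\{t>0\}$ define
$$
H\alpha=-\int_0^\infty\Phi_\tau^*(\partial_r\hook\alpha)\,d\tau .
$$
Here $\Phi_\tau$ is the flow of $\partial_r$, and the coefficients are transported by $\nabla$. The same formula defines $H$ on $\B$ for the functions $t$ of Lemma~\ref{lem:limit}.

\begin{lem}
\label{lem:H}
\textnormal{(a)} Let $\alpha$ be a continuous $(k+1)$-form with $|\alpha|\le e^{-\gamma t}$, where $\gamma>2+2.01k$. Then $|H\alpha|\le C_\gamma e^{-\gamma t}$.

\textnormal{(b)} Suppose that $|F|=O(e^{-3t})$. Let $\rho$ be a two-form such that $\rho$ and $d\rho$ are continuous and $O(e^{-6.2t})$. Then, as distributions,
$$
\rho=dH\rho+H(d\rho-F\cdot H\rho).
$$
\end{lem}

\begin{proof}
By Rauch's theorem, $\Phi_\tau$ stretches vectors by at most $Ce^{2.01\tau}$. By (\ref{eq:theta}), parallel transport distorts norms by at most $e^{2\tau}$. This gives (a).

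For (b), use polar coordinates and a frame that is $\nabla$-parallel along rays. The difference of the two sides is annihilated by $\partial_r$ and is independent of $r$. Measure its terms in fixed coordinates on the sphere. The tangential components of $\rho$ and of the last term are $O(e^{-0.18r})$, and those of $H\rho$ are $O(e^{-2.19r})$. The connection form has radial derivative $\partial_r\hook F$, so it is $O(e^{1.01r})$. Hence the difference tends to zero as a distribution when $r\to\infty$, and must vanish.
\end{proof}

\subsection{The Green operator}
Let $\Delta=d\delta+\delta d$, acting on $\fg$-valued one-forms.

\begin{lem}
\label{lem:gap}
For compactly supported $\alpha$ we have $\langle\Delta\alpha,\alpha\rangle\ge2\|\alpha\|^2$.
\end{lem}

\begin{proof}
As $\ad\Theta$ is $D$-parallel and symmetric, the cross terms in $\Delta$ cancel. Thus $\Delta=\Delta_D+\Delta_\Theta$, where $\Delta_D\ge0$ is the Hodge Laplacian of $D$. In an orthonormal basis $p_i$ of $\fp$,
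$$
(\Delta_\Theta\alpha)(p_j)=\sum_i[p_i,[p_i,\alpha(p_j)]]+\sum_i[[p_j,p_i],\alpha(p_i)].
$$
Write $\fk=\su(2)\oplus\mathfrak z$. The first operator on the right is multiplication by $6$, $4$ and $12$ on forms with values in $\fp$, $\su(2)$ and $\mathfrak z$ respectively.

The second operator is $\sum k_a\otimes k_a$ acting on $\fp^*\otimes\fg$, where $k_a$ is an orthonormal basis of $\fk$. On an irreducible component $Z$ of $\fp^*\otimes Z'$ it equals $\frac12(c_\fp+c_{Z'}-c_Z)$, where $c$ denotes the eigenvalue of the Casimir $-\sum k_a^2$. For the $m$th symmetric power of $\C^2$ with central weight $q$, we have $c=m(m+2)+3q^2$; here the two halves of $\fp\otimes\C$ have $(m,q)=(1,\pm1)$. So for $Z'=\fp$, $\su(2)$ and $\mathfrak z$ the second operator is at least
$$
\tfrac12(6+6-20)=-4,\qquad\tfrac12(6+8-18)=-2,\qquad0
$$
respectively. In every case $\Delta_\Theta\ge2$.
\end{proof}

Since $X$ is complete, $\Delta$ has a bounded inverse $G$ on $L^2$, and the equation $\Delta v=0$ has no nonzero $L^2$ solution.

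\begin{lem}
\label{lem:green}
Let $\gamma=3.2$ or $3.3$, and let $\epsilon$ be sufficiently small. Suppose that $v\in L^2$ and
$$
\Delta v=f_1+df_0+\delta f_2,\qquad|f_i|\le e^{-\gamma r}.
$$
Then $|v|\le Ce^{-\gamma r}$.
\end{lem}

\begin{proof}
By (\ref{eq:L2}) and uniqueness, it is enough to find one solution with this bound. Split $f_0$ and $f_2$ by a uniform partition of unity. Solve the equation for each piece on a larger ball, and cut the solution off where it is smooth. Local $W^{1,p}$ estimates with $p>4$ show that this reduces us to the case $f_0=f_2=0$.

We need two facts about $\B$. Let $k(x,y)$ be its Green kernel, and write $\ell=\operatorname{dist}(x,y)$. Since $(1.4)^2<2$, Lemma~\ref{lem:gap} and Agmon's argument show that $e^{1.4\ell}k(\cdot,y)$ is square integrable away from $y$. By equivariance $|k|$ depends only on $\ell$, and spheres have area comparable to $e^{4\ell}$. Together with interior estimates this gives
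\begin{equation}
\label{eq:k}
|k|+|Dk|\le Ce^{-3.4\ell}\qquad(\ell\ge1).
\end{equation}
Next, consider a Busemann function $b$ vanishing at $0$. After a rotation, $e^{-2b}=(1-|z|^2)/|1-z^1|^2$. Since $\gamma>2$, \cite[Proposition 1.4.10]{ru} gives $\int_{B_R(0)}e^{-\gamma b}\le Ce^{\gamma R}$. The same bound holds with $\operatorname{dist}(o,\cdot)-\operatorname{dist}(o,0)$ in place of $b$, since this function dominates the Busemann function of a ray from $0$ through $o$. By Lemma~\ref{lem:limit}, once $\epsilon$ is small in terms of $R$, every $x\in X$ therefore satisfies
\begin{equation}
\label{eq:avg}
\int_{B_R(x)}e^{-\gamma(r(y)-r(x))}\,dy\le Ce^{\gamma R},
\end{equation}
with $C$ independent of $R$.

Now cut $k$ off between $\ell=R-1$ and $\ell=R$. Transplant it to $X$ using normal coordinates and radially parallel frames at $y$, and call the resulting integral operator $P$. As $\epsilon\to0$ with $R$ fixed, the coefficients of order $2$, $1$ and $0$ of the two Laplacians differ by $o(1)\ell^2$, $o(1)\ell$ and $o(1)$ respectively. By (\ref{eq:k}), $\Delta P=1-K$, where the kernel of $K$ is supported in $\{\ell\le R\}$ and bounded by $o(1)\ell^{-2}+Ce^{-3.4R}$. By (\ref{eq:avg}), the norm of $K$ on $e^{-\gamma r}L^\infty$ is at most $o(1)+Ce^{(\gamma-3.4)R}$. Choose $R$ and then $\epsilon$ to make this less than $\frac12$. Then $P(1-K)^{-1}f_1$ is the required solution.
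\end{proof}

\section{The unit ball}
\label{sec:ball}

On $\B$ the connection is flat. The sections $e_0-z^je_j$, $e_1$, $e_2$ are parallel and $h$-orthonormal, the first being of negative type.

Let $t$ be a Busemann function plus a constant, or the distance from a point minus a positive constant, and put $U=\{t>2\}$. Then $U$ is connected and simply connected. Call a point of $\partial\B$ \textit{regular} if it is not the centre of the Busemann function; in the second case all points are regular. Near a regular point, $e^{-t}\asymp u^{1/2}$. In the next two lemmas $\xi$ is a smooth $\fg$-valued one-form on $U$ with
$$
|\xi|=O(e^{-\gamma t})\quad\text{for some }\gamma>3,
$$
and constants may depend on $t$ and $\xi$.

\begin{lem}
\label{lem:closed}
If $d\xi=0$, then $\xi=dH\xi$.
\end{lem}

\begin{proof}
In the parallel frame, $\xi=d\zeta$ for a matrix-valued function $\zeta$. Near a regular point, the entries of $d\zeta(v)$ are $O(u^{\gamma/2-1}|v|)$. So $\zeta$ has a limit along every geodesic ray ending at a regular point, and this limit depends only on the endpoint.

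Any two regular points are joined by a piecewise smooth Legendrian curve of regular points. The dilate of this curve that lies in a level set of $u$ has length $O(u^{-1/2})$. Along the dilate, $\zeta$ varies by $O(u^{(\gamma-3)/2})$, which tends to zero. So all the limits agree, and we may take them to be zero. Then $H\xi=\zeta$.
\end{proof}

\begin{lem}
\label{lem:unique}
Let $\Sigma$ be a bounded form of the type (\ref{eq:sigma}), with $s_1,s_2$ holomorphic on $U$. If $\Sigma=d\xi$, then $\Sigma=0$.
\end{lem}

\begin{proof}
Define the endomorphism $Y$ by $Ye_1=e_2$ and $Ye_0=Ye_2=0$, and put $\beta=Y\,dz^1$. We have $\nabla Y\equiv0$ modulo $dz^1$, so $\beta$ is closed. By (\ref{eq:h}), $|Y|=O(u^{-1/2})$, so $\beta$ is bounded.

Let $O\subset\C^2$ be a small neighbourhood of a regular point at which $z^2\ne0$, and let $\psi\in C_c^\infty(O)$. Then $|d\psi|=O(u^{1/2})$, and the sphere $\{|z|=\tau\}$ has area $O(u^{-2})$. By Stokes' theorem,
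$$
\int_{|z|=\tau}\psi\,\tr(\Sigma\wedge\beta)=\pm\int_{|z|=\tau}d\psi\wedge\tr(\xi\wedge\beta)=O(u^{(\gamma-3)/2}),
$$
which tends to zero as $\tau\to1$. On the other hand, a computation in the parallel frame gives
$$
\tr(\Sigma\wedge\beta)=-\bar z^2\,\overline{\big(s_1-\bar z^1z^js_j\big)}\;d\bar z^1\wedge d\bar z^2\wedge dz^1 .
$$
The three-form $d\bar z^1\wedge d\bar z^2\wedge dz^1$ does not vanish on the spheres where $z^2\neq0$. So $s_1-\bar z^1z^js_j$ has distributional boundary value zero in $O$.

Apply the vector field $z^2\partial_{\bar1}-z^1\partial_{\bar2}$, which is tangent to the spheres. It follows that $z^js_j$ has boundary value zero in $O$, and hence so do $s_1$ and $s_2$. These are holomorphic functions of polynomial growth, so they vanish near the boundary in $O$. They then vanish throughout $U$.
\end{proof}

\section{Induction on scales (proof of Theorem~\ref{thm:main})}
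\label{sec:ind}

We continue to assume that $X$ is simply connected and $\epsilon$-pinched, with $\epsilon$ small enough for \S~\ref{sec:pinch} to apply.

\subsection{The size of a primitive}
Let $\eta$ be a harmonic two-form on $X$. For $T\ge1$ and $t=r-T$, define
$$
\NN(\eta,T)=\inf\ \sup_{t>0}\big(e^{3.2t}|\xi|+e^{6.2t}|\rho|\big).
$$
The infimum is over all pairs of continuous forms on $\{t>0\}$ such that $\eta=d\xi+\rho$ as distributions. This quantity is nonincreasing in $T$. Interior estimates for harmonic forms give
\begin{equation}
\label{eq:ptw}
|\eta|\le C\,\NN(\eta,T)\,e^{-3.2t}\qquad\text{for }t\ge1.
\end{equation}
If $\phi$ is a cut-off function, then
$$
\eta=d(\phi\xi)+\big((1-\phi)\eta+\phi\rho-d\phi\wedge\xi\big).
$$
Taking $\phi$ to rise from $0$ to $1$ between the radii $T+4$ and $T+5$, we obtain
\begin{equation}
\label{eq:in}
\NN(\eta,T)\le C\Big(\NN(\eta,T+4)+\sup_{T\le r\le T+5}|\eta|\Big).
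\end{equation}

The next proposition is the main technical step.

\begin{prop}
\label{prop:comp}
Let $X_j$ be simply connected, let $T_j\ge1$, and put $t_j=r_j-T_j$. Let $\eta_j$ be harmonic two-forms on $X_j$. Suppose that
\begin{equation}
\label{eq:hyp}
\NN(\eta_j,T_j)\le1,\qquad|F_j|\le\kappa_j\min(1,e^{-3t_j}),\qquad\kappa_j\to0.
\end{equation}
\begin{enumerate}
\item[(a)] In any limit as in Lemma~\ref{lem:limit}, a subsequence of the $\eta_j$ converges smoothly on compact subsets of $U=\{t>2\}$. Its limit has the form $d\xi_\infty$, where $\xi_\infty$ is smooth and $O(e^{-3.3t})$.
\item[(b)] If all such limits vanish, then $\NN(\eta_j,T_j+3)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
We omit the index $j$, and improve a given pair $(\xi,\rho)$ in three steps. We start from a pair for which the supremum defining $\NN(\eta,T)$ is at most $2$.

\textit{Step 1: making the remainder small.} Since $\eta$ is closed, $d\rho=-F\cdot\xi$, which is $O(\kappa e^{-6.2t})$. By Lemma~\ref{lem:H} we may replace $(\xi,\rho)$ by
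$$
\big(\xi+H\rho,\ -H(F\cdot(\xi+H\rho))\big).
$$
So we may assume that on $\{t>0\}$
$$
|\xi|\le Ce^{-3.2t},\qquad|\rho|\le C\kappa e^{-6.2t}.
$$

\textit{Step 2: improving the decay.} Let $\phi$ be a cut-off function with $\phi=0$ for $t\le1$ and $\phi=1$ for $t\ge2$. Put
$$
v=G(\phi\xi),\qquad\zeta=\delta v,\qquad\xi'=\phi\xi-d\zeta=\delta dv.
$$
By Lemma~\ref{lem:green} and interior estimates, the $W^{2,p}$ norm of $v$ on unit balls is $O(e^{-3.2t})$ on all of $X$; here we fix $p>8$. So $\zeta$ and $dv$ are continuous and $O(e^{-3.2t})$, and $\xi'\in L^2$ by (\ref{eq:L2}). Now
$$
d\xi'=\phi\eta+f_2,\qquad f_2=d\phi\wedge\xi-\phi\rho-F\cdot\zeta,
$$
and $f_0:=\delta\xi'=\delta^2dv$ satisfies $|f_0|\le C|F||dv|$. Since $\eta$ is coclosed, $f_1:=\delta(\phi\eta)$ is supported in $\{1\le t\le2\}$, where it is bounded by (\ref{eq:ptw}). Thus
$$
\Delta\xi'=f_1+df_0+\delta f_2 .
$$
Each $f_i$ is $O(e^{-3.2t})$ for $t\le0$ and $O(e^{-6.2t})$ for $t\ge0$. In particular, each is $O(e^{-3.3t})$ everywhere. Lemma~\ref{lem:green} now gives
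\begin{equation}
\label{eq:better}
|\xi'|\le Ce^{-3.3t}.
\end{equation}
Both $d\xi'$ and $\delta\xi'$ are $O(e^{-3.2t})$. Hence the $C^{1/2}$ norm of $\xi'$ on a unit ball centred in $\{t\ge2\}$ is $O(e^{-3.2t})$. On $\{t>2\}$ we have
$$
\eta=d\xi'+\rho',\qquad\rho'=\rho+F\cdot\zeta=O(\kappa e^{-6.2t}).
$$
We can now pass to a limit $\xi_\infty$ of the forms $\xi'$. It satisfies $d\xi_\infty=\lim\eta_j$ and $\delta\xi_\infty=0$ on $U$, so it is smooth. This proves (a).

\textit{Step 3: removing the exact part.} On $\{t>2\}$ put $\zeta'=H\xi'$. By (\ref{eq:better}) and Lemma~\ref{lem:H}, $|\zeta'|\le Ce^{-3.3t}$. For $0<\mu<\frac12$, let $\zeta_\mu$ be the mollification of $\zeta'$ by a radial kernel of width $\mu$, formed with $D$-parallel transport. On $\{t\ge3\}$,
$$
|\zeta_\mu|+|d\zeta_\mu|\le C_\mu e^{-3.3t},\qquad\eta=d(\xi'-d\zeta_\mu)+(\rho'+F\cdot\zeta_\mu).
$$
For fixed $\mu$, the supremum of $e^{6.2t}|\rho'+F\cdot\zeta_\mu|$ tends to zero with $\kappa$. Also
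$$
e^{3.2t}|\xi'-d\zeta_\mu|\le C_\mu e^{-t/10},
$$
which is at most $\mu^{1/2}$ once $t\ge R$, for some $R$ depending only on $\mu$.

Let $p_j$ be a point at which $e^{3.2t}|\xi'-d\zeta_\mu|$ attains its maximum over $\{3\le t\le R\}$, and pass to a limit based at $p_j$. The rays converge, and the tails of the integrals defining $H\xi'$ are uniformly small. So $\zeta'\to H\xi_\infty$ locally uniformly on $U$, and the mollifications converge in $C^1$. By hypothesis $d\xi_\infty=0$, so Lemma~\ref{lem:closed} gives $dH\xi_\infty=\xi_\infty$. The local $C^{1,1/2}$ norms of $H\xi_\infty$ are therefore $O(e^{-3.2t})$. Consequently, in the limit,
$$
|\xi_\infty-d\zeta_\mu|\le C\mu^{1/2}e^{-3.2t},
$$
with $C$ independent of $\mu$. This argument applies to every subsequence, so $\limsup\NN(\eta_j,T_j+3)\le C\mu^{1/2}$. Letting $\mu\to0$ proves (b).
\end{proof}

\subsection{Uniform decay}
From now on $M$ is obstruction flat and $\eta=F-\Sigma$ is the form of Proposition~\ref{prop:eta}. We abbreviate $\NN(\eta,T)$ to $\NN(T)$. If $\NN(T)\le1$, then (\ref{eq:ptw}) gives $|F|\le C\min(\epsilon,e^{-3.2t})$ for $t\ge1$. Since $3/3.2=15/16$, it follows that
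\begin{equation}
\label{eq:Fsmall}
|F|\le C\epsilon^{1/16}\min(1,e^{-3t})\quad\text{on }X.
\end{equation}

\begin{lem}
\label{lem:out}
For each $\vartheta>0$ the following holds once $\epsilon$ is small in terms of $\vartheta$ alone: if $T\ge1$ and $\NN(T)\le1$, then $\NN(T+3)\le\vartheta$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\epsilon_j\to0$. By (\ref{eq:Fsmall}) it satisfies (\ref{eq:hyp}). Since $F_j\to0$, every limit of the $\eta_j$ is a bounded form of the type (\ref{eq:sigma}). It vanishes by Proposition~\ref{prop:comp}(a) and Lemma~\ref{lem:unique}. Proposition~\ref{prop:comp}(b) now gives a contradiction.
\end{proof}

\begin{lem}
\label{lem:in}
There is an absolute constant $C_1$ such that, for all $T\ge1$,
$$
\NN(T)\le C_1\big(\NN(T+4)+\epsilon\big).
$$
\end{lem}

\begin{proof}
The section $s$ is holomorphic, and the bundle $\Lambda^{1,0}\otimes\Lambda^{2,0}$ has bounded curvature. So the Laplacian of $\log|s|$, with the analyst's sign, is bounded below by an absolute constant. The Laplacian of $r$ is at least $2$. Hence $\log|s|+Cr$ is subharmonic for an absolute $C$. By the maximum principle and (\ref{eq:ptw}),
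$$
\sup_{T\le r\le T+5}|s|\le C\sup_{r=T+5}|s|\le C\,\NN(T+4).
$$
As $|F|\le C\epsilon$, the lemma follows from (\ref{eq:in}).
\end{proof}

\begin{prop}
\label{prop:decay}
If $\epsilon$ is less than an absolute constant, then $\NN(1)\le1$.
\end{prop}

\begin{proof}
Put $\vartheta=1/(2C_1)$, and let $\epsilon\le\vartheta$ be small enough for Lemma~\ref{lem:out}. If $\NN(T+4)\le\vartheta$, then $\NN(T)\le1$ by Lemma~\ref{lem:in}, and so $\NN(T+3)\le\vartheta$ by Lemma~\ref{lem:out}. By Lemma~\ref{lem:collar}, $\NN(T)\to0$ as $T\to\infty$. Descending through the integers, we reach $\NN(5)\le\vartheta$, whence $\NN(1)\le1$.
\end{proof}

\subsection{Vanishing}
We claim that $F=0$ if $\epsilon$ is small enough. Suppose not. Then there are simply connected $\epsilon_j$-pinched domains $X_j$, with obstruction flat boundaries, such that $\epsilon_j\to0$ and $\eta_j\neq0$. By Proposition~\ref{prop:decay}, the estimate (\ref{eq:Fsmall}) holds with $T=1$. Let $\hat\eta_j$ be the constant multiple of $\eta_j$ for which
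\begin{equation}
\label{eq:norm}
\NN(\hat\eta_j,1)+\sup_{r\le6}|\hat\eta_j|=1.
\end{equation}
These forms satisfy (\ref{eq:hyp}) with $T_j=1$. They are $O(e^{-3.2r})$ on all of $X_j$, by (\ref{eq:ptw}) and (\ref{eq:norm}).

Any limit as in Lemma~\ref{lem:limit} is now based at a bounded distance from $o_j$. So a subsequence of the $\hat\eta_j$ converges on the whole of $\B$ to a harmonic $L^2$ form $\eta_\infty$. By Proposition~\ref{prop:comp}(a), $\eta_\infty=d\xi_\infty$ outside a compact ball, with $\xi_\infty\in L^2$.

For a suitable cut-off function $\phi$, the form $\eta_\infty-d(\phi\xi_\infty)$ is closed and compactly supported. The bundle $\fg$ is flat and trivial over $\B$, and $H^2_c(\mathbb{R}^4)=0$. So this form has a compactly supported primitive, and $\eta_\infty=d\xi_1$ on $\B$ for some $\xi_1\in L^2$. Since $\B$ is complete we may integrate by parts:
$$
\|\eta_\infty\|^2=\langle\delta\eta_\infty,\xi_1\rangle=0.
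$$

Thus every limit vanishes. It follows that $\sup_{r\le6}|\hat\eta_j|\to0$ and, by Proposition~\ref{prop:comp}(b), that $\NN(\hat\eta_j,4)\to0$. Then (\ref{eq:in}) gives $\NN(\hat\eta_j,1)\to0$. This contradicts (\ref{eq:norm}) and proves the claim.

So $W=0$. A complete simply connected K\"ahler surface of constant negative holomorphic sectional curvature is biholomorphic to $\B$. This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Obstruction flatness enters only through Proposition~\ref{prop:eta} and Lemma~\ref{lem:collar}. The constants in that lemma depend on $X$, but they affect only the radius at which the descent in Proposition~\ref{prop:decay} begins. This is why $\epsilon_0$ is absolute.
\end{rem}

\section{Renormalised volume (proof of Corollary~\ref{cor:main})}
\label{sec:vol}

In each case we show that $X$ is pinched, and apply Theorem~\ref{thm:main}. We use the following result of Yeung~\cite{ye}. Suppose that the squeezing function of $X$ is at least $a$, and use a squeezing map at $p$ as a chart. Then on a Euclidean ball about the origin, $g$ is uniformly equivalent to the Euclidean metric and all its derivatives are bounded. The radius of this ball and the bounds depend only on $a$.

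(a) Take a sequence of domains whose squeezing functions have infima tending to $1$, and choose a point in each. In the squeezing charts at these points, each domain lies between $a_j\B$ and $\B$, where $a_j\to1$. By the Schwarz lemma for volume forms, $\det(g_{j\bar k})$ lies between its values for these two balls. So $\log\det(g_{j\bar k})$ converges uniformly near the origin to its value for $\B$. By Yeung's bounds the convergence is smooth. This function is three times a K\"ahler potential, so $W\to0$ at the chosen points. Hence $\sup|W|$ is as small as we please when $\epsilon_1$ is small.

(b) Yeung's bounds control $|DW|$ from above and the volumes of small balls from below. Therefore, for every $p\in X$,
$$
\int_X|W|^2\ge c(a)\min\big(1,|W(p)|\big)^6,
$$
where $c(a)>0$. By (\ref{eq:cgb}), $\sup|W|$ is small when $\chi(X)-\VV(M)$ is small in terms of $a$.

(c) The squeezing function of a bounded convex domain in $\C^2$ is bounded below by an absolute constant (Nikolov--Andreev~\cite{nia}). Since $\chi(X)=1$, this case follows from (b), and Corollary~\ref{cor:main} is proved.

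\end{document}
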